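\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ekin}{E_{\rm kin}}
\newcommand{\epot}{E_{\rm pot}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\medskip}

\title{A short proof of existence and stability\\
for Camm type steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Rein obtained stable steady states of Camm type for the
gravitational Vlasov-Poisson system by minimizing an energy-Casimir
functional. We give a short and elementary proof of their theorems.
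A minimizing sequence is compared with an explicit function built from
the limit of its potentials. One identity then shows that this function
is a minimizer, that the sequence converges to it, and that minimizers
are stable. The scaling hypothesis on the Casimir function turns out to
be unnecessary, and the convergence is strong.
\end{abstract}

\section{Introduction}

A galaxy whose stars move without collisions in their common Newtonian
field is described by the Vlasov-Poisson system
\begin{gather}
\partial_t f+v\cdot\nabla_x f-\nabla_x U\cdot\nabla_v f=0,\\
\Delta U=4\pi\rho,\qquad \lim_{|x|\to\infty}U(t,x)=0,\\
\rho(t,x)=\int f(t,x,v)\,dv .
\end{gather}
The unknown $f\ge0$ is the distribution of the stars over positions
$x\in\R^3$ and velocities $v\in\R^3$. It generates the mass density
$\rho$ and the potential $U$.

In a static, spherically symmetric potential the quantities
\begin{equation}\label{EL}
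E=\tfrac12|v|^2+U(x),\qquad L=|x\times v|^2
\end{equation}
are constant along each orbit. A function of $E$ and $L$ whose own
potential is $U$ is therefore a steady state. The models of
Camm \cite{C},
\begin{equation}\label{camm}
f=(E_0-E-\gamma L)_+^k\,L^l ,
\end{equation}
are of this kind, and for $\gamma=0$ they reduce to the polytropes.
Let $l>-1$, $0<k<l+3/2$, and let $\gamma\ge0$ be small. Guo and Rein
\cite{GR} showed that such states, and more general ones, arise as
minimizers of an energy-Casimir functional $\cD$ at fixed mass, and
they deduced stability under spherically symmetric perturbations.
Their proof uses weak compactness in two weighted spaces, the
Fr\'echet-Kolmogorov criterion, a three-parameter scaling combined with
a splitting estimate, Mazur's lemma, and a separate study of admissible
variations for the Euler-Lagrange equation.

The proof given here needs none of these. The mass functions of a
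minimizing sequence are monotone, so Helly's selection theorem yields a
limiting potential. In this fixed potential the minimization problem is
solved pointwise by a function $f_0$ of Camm type. Completing a square
gives the identity (\ref{key}), whose left side tends to zero along the
sequence and whose right side consists of three nonnegative terms.
Their vanishing says that the sequence converges to $f_0$, that $f_0$
generates the potential from which it was built, and that no mass is
lost. The sign of the third term comes from a radial stretching of
phase space which leaves $L$ and the values of $f$ unchanged. This
stretching multiplies the mass, the Casimir functional and the term
containing $\gamma$ by one and the same factor, so no scaling
hypothesis on the Casimir function is required.

Section 2 sets up the variational problem and proves the one a priori
estimate that we use. The stretching is the subject of Section 3.
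Minimizers are constructed and described in Section 4, and their
stability follows in Section 5. Theorems 1--3 below contain
Theorems 1--3 of \cite{GR}.

Several of the ideas have a history. The functional, the distance $d$,
and the passage from compactness to stability are those of \cite{GR}
and its predecessors \cite{G,GR0}; the last of these steps follows the
scheme of Cazenave and Lions \cite{CL}. Freezing the potential is an
instance of Toland's duality \cite{T}, and related functionals were
used for plane flows by Wolansky and Ghil \cite{WG}. In stellar
dynamics the closest device is due to Aly \cite{A} and to Lemou,
M\'ehats and Rapha\"el \cite{LMR}, who compare $f$ with a rearrangement
adapted to its potential and gain the same square. The theorem of
\cite{LMR} gives radial stability for a much wider class of given
continuous steady states. It rests on Antonov's coercivity estimate
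and does not construct minimizers of $\cD$. The mass function is the
basic variable in Wolansky's treatment of polytropes \cite{W}. Helly's
theorem together with a relaxed mass constraint appears in Lieb's work
on the Choquard equation \cite{L}. For isotropic states Rein \cite{R1}
removed the scaling hypothesis by reducing the problem to spatial
densities, while retaining weak compactness and splitting. Schulze
\cite{S} adapted the method of Guo and Rein to shells, with a scaling
written in the variables $|x|$, $x\cdot v/|x|$, $L$. Surveys are given
in \cite{R2,R3}.

\section{Preliminaries; a bound for the mass function}

We fix $l>-1$, $\gamma\ge0$ and $M>0$, and write $r=|x|$ and
$B_R=\{|x|\le R\}$. A function $f$ is spherically symmetric if
$f(Ax,Av)=f(x,v)$ for all $A\in{\rm SO}(3)$. For such $f\ge0$ let
\[
\rho_f=\int f\,dv,\qquad m_f(r)=\int_{B_r}\rho_f\,dx,\qquad
U_f(r)=-\int_r^\infty\frac{m_f(s)}{s^2}\,ds .
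\]
Double integrals are taken with respect to $dv\,dx$. We put
\begin{align*}
\ekin(f)&=\tfrac12\iint|v|^2f,\qquad \cC(f)=\iint Q(L^{-l}f)\,L^l,\\
\epot(f)&=-\frac1{8\pi}\|\nabla U_f\|_2^2
=-\frac12\int_0^\infty\frac{m_f(r)^2}{r^2}\,dr,\\
\cP(f)&=\cC(f)+\ekin(f)+\iint\gamma Lf,\qquad \cD(f)=\cP(f)+\epot(f).
\end{align*}
For $N\ge0$ let $\cF_N$ be the set of spherically symmetric $f\ge0$
with $\iint f=N$ and $\cP(f)<\infty$. The quantities of interest are
\[
\cD_M=\inf_{\cF_M}\cD,\qquad \kappa=\cD_M/M .
\]

\noindent{\bf Assumptions on $Q$:}
$Q\in C^1([0,\infty[)$ is strictly convex with $Q(0)=Q'(0)=0$, and for
some $C_1,C_2,F_0>0$ and $0<k_1,k_2<l+3/2$,
\begin{itemize}
\item[(Q1)] $Q(t)\ge C_1t^{1+1/k_1}$ for $t\ge F_0$,
\item[(Q2)] $Q(t)\le C_2t^{1+1/k_2}$ for $0\le t\le F_0$.
\end{itemize}

\noindent{\bf Remark:}
These assumptions follow from those of \cite{GR}. There one requires in
addition that $Q''$ exists and is continuous and positive for $t>0$,
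that (Q1) holds for all $t\ge0$ unless $l=0$, and that for some
$0<k_3<l+3/2$,
\begin{itemize}
\item[(Q3)] $Q(\lambda t)\ge\lambda^{1+1/k_3}Q(t)$ for $t\ge0$,
$0\le\lambda\le1$.
\end{itemize}
The choice $Q(t)=\frac{k}{k+1}t^{1+1/k}$ leads to (\ref{camm}).

\medskip
By convexity $Q(t)\le tQ'(t)$, so $Q'(t)\ge C_1t^{1/k_1}$ for
$t\ge F_0$. Hence the function defined by $\phi(s)=(Q')^{-1}(s)$ for
$s>0$ and $\phi(s)=0$ for $s\le0$ is continuous and nondecreasing on
$\R$, and
\begin{equation}\label{phi}
\phi(s)\le C(1+s)^{k_1},\qquad s\ge0 .
\end{equation}
Since $l>-1$, there are finite constants $c,c'>0$ with
\begin{equation}\label{vol}
\int_{|v|\le V}L^l\,dv=c\,r^{2l}V^{2l+3},\qquad
\int_{B_R}\int_{|v|\le V}L^l\,dv\,dx=c'(RV)^{2l+3}.
\end{equation}
We shall use the exponents
\[
n=\max\{1,\;k_1+l+3/2\}<2l+3,\qquad \beta=\frac{2l+3}{n}-1>0 .
\]

\begin{lemma}\label{mass}
There is $C>0$ such that for all $f\in\cF_N$ with $N\le M$,
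\[
m_f(r)^2\le C\,(1+\cP(f))\,r^{1+\beta}\quad(r>0),\qquad
\cD(f)\ge\tfrac12\cP(f)-C .
\]
\end{lemma}

\prf
Let $s\ge1$. The set where $|v|^2>s$ carries mass at most
$2\ekin(f)/s$. By (Q1), the set where $L^{-l}f>F_0s^{k_1}$ carries mass
at most $C\,\cC(f)/s$. Estimating the remainder by (\ref{vol}), we get
\[
m_f(r)\le A\,(1+\cP(f))/s+C\,r^{2l+3}s^n
\]
with a constant $A$, which we may take to be at least $M$. If
$m_f(r)>0$, the choice $s=2A(1+\cP(f))/m_f(r)\ge1$ gives
$m_f^{n+1}\le C(1+\cP(f))^n r^{2l+3}$. Since
$m_f^{2n}\le M^{n-1}m_f^{n+1}$, this is the first assertion. It implies
\[
-\epot(f)\le C\,(1+\cP(f))\,R^\beta+\frac{M^2}{2R},\qquad R>0,
\]
and a small $R$ yields the second.
\prfe

\section{Radial stretching}

Among states of mass at most $M$, the value of $\cD$ per unit mass can
be smallest only at full mass:

\begin{lemma}\label{stretch}
If $0<N<M$ and $f\in\cF_N$, then $\cD(f)>\kappa N$.
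\end{lemma}

\prf
Write $v=v_\parallel+v_\perp$ with $v_\parallel$ parallel and $v_\perp$
orthogonal to $x$, so that $L=r^2|v_\perp|^2$. For $\lambda>0$ the map
\[
S_\lambda(x,v)=(\lambda x,\;v_\parallel+\lambda^{-1}v_\perp)
\]
commutes with rotations, preserves $L$, and has Jacobian
$\lambda^3\lambda^{-2}=\lambda$. Passing from $f$ to
$f^\lambda=f\circ S_\lambda^{-1}$ therefore multiplies each of
\[
\iint f,\qquad \cC(f),\qquad \iint\gamma Lf,\qquad
\iint|v_\parallel|^2f
\]
by $\lambda$. The same is true of $\epot(f)$, because
$m_{f^\lambda}(r)=\lambda\,m_f(r/\lambda)$. The remaining term
$T(f)=\frac12\iint|v_\perp|^2f>0$ is divided by $\lambda$. Thus
\begin{equation}\label{scale}
\cD(f^\lambda)=\lambda\,\cD(f)-(\lambda-\lambda^{-1})\,T(f).
\end{equation}
For $\lambda=M/N>1$ we have $f^\lambda\in\cF_M$, and so
$\cD_M<\lambda\,\cD(f)$.
\prfe

\begin{lemma}\label{sign}
We have $-\infty<\cD_M\le0$ for every $\gamma\ge0$, and $\cD_M<0$ if
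$\gamma$ is small.
\end{lemma}

\prf
The lower bound is in Lemma~\ref{mass}. Let $f=aL^l$ on
$\{r\le R,\ |v|\le V\}$ and $f=0$ elsewhere, where $0<a\le F_0$. Its
mass is $N=c'a(RV)^{2l+3}$. If $N\le M$, then Lemma~\ref{stretch} and
(Q2) give
\[
\kappa\le\frac{\cD(f)}{N}
\le C_2a^{1/k_2}+\frac{V^2}{2}+\gamma R^2V^2-\frac{N}{2R}.
\]
Letting $a=R=V\to0$ shows that $\kappa\le0$. Next take $N=M$ and
$V^2=M/(2R)$ with $R$ large, so that $a=CR^{-(l+3/2)}$. Then
\[
\kappa\le C\,R^{-(l+3/2)/k_2}-\frac{M}{4R}+\frac{\gamma MR}{2}.
\]
As $k_2<l+3/2$, this is negative if first $R$ is chosen large and then
$\gamma$ small.
\prfe

\section{Minimizers of $\cD$}

Let a radial potential $U$ and a number $E_0$ be given, and let $E$ be
as in (\ref{EL}). At each point $(x,v)$ with $L>0$ the function
\[
q(t)=Q(L^{-l}t)\,L^l+(E+\gamma L-E_0)\,t,\qquad t\ge0,
\]
is strictly convex, and $q'(t)=Q'(L^{-l}t)+E+\gamma L-E_0$. Its unique
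minimum point is therefore
\begin{equation}\label{form}
f_0(x,v)=\phi(E_0-E-\gamma L)\,L^l .
\end{equation}
For this $f_0$ we define
\[
d(f,f_0)=\iint\bigl[q(f)-q(f_0)\bigr]\ge0 .
\]
As in \cite{GR}, $L^{k_1,l}$ denotes the space $L^{1+1/k_1}$ for the
measure $L^{-l/k_1}dv\,dx$.

\begin{theorem}\label{exist}
Let $(f_j)\subset\cF_M$ be a minimizing sequence for $\cD$. Assume that
$\cD_M<0$ or, more generally, that $\liminf\|\nabla U_{f_j}\|_2>0$.
Then $\cD$ has a minimizer $f_0\in\cF_M$ of the form (\ref{form}), with
$U=U_0:=U_{f_0}$ and $E_0\le\cD_M/M$, such that along a subsequence
\[
d(f_j,f_0)\to0,\qquad \|\nabla U_{f_j}-\nabla U_0\|_2\to0,
\]
and $f_j\to f_0$ strongly in $L^1(\R^6)$ and in $L^{k_1,l}$. If
$\cD_M<0$, then $\supp f_0\subset B_{R_M}\times\R^3$ with
$R_M=M^2/|\cD_M|$.
\end{theorem}

\prf
The first alternative implies the second, because
$-\epot(f_j)\ge-\cD(f_j)$.

\smallskip\noindent{\em Step 1: The limiting potential.}
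By Lemma~\ref{mass}, $\cP(f_j)$ is bounded, and hence
$m_{f_j}^2\le\min\{M^2,Cr^{1+\beta}\}$. By Helly's theorem a
subsequence of these nondecreasing functions converges pointwise to a
function $m$. Put $U(r)=-\int_r^\infty m(s)s^{-2}ds$. Dominated
convergence gives
\[
\|\nabla U_{f_j}-\nabla U\|_2^2
=4\pi\int_0^\infty\frac{(m_{f_j}-m)^2}{r^2}\,dr\to0 ,
\]
so $U\not\equiv0$. Since $m\le\min\{M,C\sqrt r\}$,
\begin{equation}\label{Ubound}
0\le-U\le\min\{M/r,\;C/\sqrt r\}.
\end{equation}

\noindent{\em Step 2: The candidate.}
For $e\le0$ let $g_e=\phi(e-E-\gamma L)\,L^l$. This function vanishes
unless $\frac12|v|^2<|U|-|e|$. By (\ref{phi}), (\ref{vol}) and
(\ref{Ubound}),
\begin{equation}\label{rho}
\rho_{g_e}\le C\,r^{2l}(1+|U|)^n,\qquad
\rho_{g_e}(r)=0\ \mbox{ if }\ r|e|\ge M .
\end{equation}
On $B_1$ it follows that
$(1+|U|)\rho_{g_e}\le Cr^{2l-(n+1)/2}\le Cr^{2l-n}$, which is
integrable since $n<2l+3$. Thus the mass of $g_e$ is finite for $e<0$.
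It is nondecreasing in $e$, and by dominated convergence it is
continuous for $e<0$ and tends to $0$ as $e\to-\infty$. Recalling that
$\kappa\le0$, we set
\[
E_0=\sup\Bigl\{e<\kappa\;\Big|\;\iint g_e\le M\Bigr\},\qquad
f_0=g_{E_0},\qquad M_0=\iint f_0 .
\]
By monotone convergence $M_0\le M$, and by continuity $M_0=M$ if
$E_0<\kappa$. In every case
\begin{equation}\label{slack}
E_0\,(M-M_0)=\kappa\,(M-M_0).
\end{equation}
The inequality $q(f_0)\le q(0)=0$ gives
$\cP(f_0)\le\int|U|\rho_{f_0}\,dx$. This integral is finite over $B_1$,
as just seen, and outside $B_1$ we have $|U|\le M$. Hence
$f_0\in\cF_{M_0}$. Let $U_0=U_{f_0}$.

\smallskip\noindent{\em Step 3: The identity.}
For $f\in\cF_N$ with $N\le M$ we have $\nabla U_f\in L^2$ by
Lemma~\ref{mass}, and Tonelli's theorem gives
\begin{equation}\label{pair}
\int U\rho_f\,dx=-\int_0^\infty\frac{m\,m_f}{r^2}\,dr
=-\frac1{4\pi}\int\nabla U\cdot\nabla U_f\,dx .
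\end{equation}
Completing the square, we find
\[
\iint q(f)=\cD(f)+\frac1{8\pi}\|\nabla U_f-\nabla U\|_2^2
-\frac1{8\pi}\|\nabla U\|_2^2-E_0N .
\]
We subtract this formula for $f_0$ from the one for $f\in\cF_M$ and use
(\ref{slack}):
\begin{multline}\label{key}
\cD(f)-\cD_M+\frac1{8\pi}\|\nabla U_f-\nabla U\|_2^2\\
=d(f,f_0)+\frac1{8\pi}\|\nabla U_0-\nabla U\|_2^2
+\bigl(\cD(f_0)-\kappa M_0\bigr).
\end{multline}
For $f=f_j$ the left side tends to zero. The three terms on the right
are nonnegative, the last one by Lemma~\ref{stretch} and the definition
of $\kappa$. Therefore
\[
d(f_j,f_0)\to0,\qquad U_0=U,\qquad \cD(f_0)=\kappa M_0 .
\]
Now $M_0>0$ because $U\not\equiv0$, and then Lemma~\ref{stretch} forces
$M_0=M$. So $f_0$ is a minimizer. The bound on its support follows from
(\ref{rho}) and $E_0\le\kappa$.

\smallskip\noindent{\em Step 4: Convergence in norm.}
Along a further subsequence $q(f_j)\to q(f_0)$ almost everywhere, and
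strict convexity gives $f_j\to f_0$ almost everywhere. Let $p_j$ be the
integrand of $\iint f_j+\cP(f_j)$, and define $p_0$ likewise. Then
$p_j\to p_0$ almost everywhere, and
$\iint p_j=M+\cD(f_j)-\epot(f_j)\to\iint p_0$. Since
$t^{1+1/k_1}\le C(t+Q(t))$ by (Q1),
\[
|f_j-f_0|+|f_j-f_0|^{1+1/k_1}L^{-l/k_1}\le C\,(p_j+p_0).
\]
Fatou's lemma, applied to the difference of the two sides, shows that
the integral of the left side tends to zero.
\prfe

If $\cD_M<0$, the theorem applies to every subsequence, so the mass of
$f_j$ outside $B_{R_M}$ tends to zero along the whole sequence. It also
applies to constant sequences, and this identifies all minimizers.

\begin{theorem}\label{steady}
Let $\gamma\ge0$, and let $f_0\in\cF_M$ be any minimizer of $\cD$, with
potential $U_0$. Then $f_0$ is given almost everywhere by
(\ref{form}), where $E=\frac12|v|^2+U_0$ and
\[
E_0=\frac1M\iint\bigl(Q'(L^{-l}f_0)+E+\gamma L\bigr)f_0<0 .
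\]
Furthermore, $U_0$ is bounded, and $f_0$ is a compactly supported
steady state of the Vlasov-Poisson system.
\end{theorem}

\prf
Theorem~\ref{exist}, applied to $f_j=f_0$, gives (\ref{form}) with
$E_0\le\kappa\le0$. Thus $Q'(L^{-l}f_0)+E+\gamma L=E_0$ where $f_0>0$,
and the formula for $E_0$ follows.

If $\cD_M<0$, then $E_0<0$ is already known. To include the case
$\cD_M=0$, apply (\ref{scale}) to $tf_0$ with $\lambda=1/t$:
\[
\cD(tf_0)\ge t\,\cD_M+t(1-t^2)\,T(f_0),\qquad 0<t\le1,
\]
with equality at $t=1$. By (\ref{pair}) the left derivative of
$\cD(tf_0)$ at $t=1$ is $E_0M$; differentiation under the integral is
allowed since $Q'(L^{-l}f_0)f_0\le|U_0|f_0$. Hence
$E_0M\le\cD_M-2T(f_0)<0$.

Next let $u=1+|U_0|$. Since $|U_0|\ge m_{f_0}/r$, the function $ru$ is
increasing. So $u(s)\le ru(r)/s$ for $s\le r$, and (\ref{rho}) gives
$m_{f_0}(r)\le Cr^{2l+3}u(r)^n$. For $r\le1$ we have $u\le C/r$, whence
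\[
0\le-(\log u)'=\frac{m_{f_0}}{r^2u}\le C\,r^{2l+1}u^{n-1}
\le C\,r^{2l+2-n}.
\]
The right side is integrable on $]0,1]$, so $U_0$ is bounded. As
$r\le M/|E_0|$ and $|v|^2\le2|U_0|$ where $f_0>0$, the support of $f_0$
is compact.

Finally, (\ref{form}) shows that $\rho_{f_0}$ is continuous for $r>0$.
Thus $U_0$ is $C^2$ there and solves the Poisson equation, with no
point mass at the origin because $m_{f_0}(0+)=0$. Characteristics with
$L>0$ stay away from the origin, since $L\le2r^2(E-U_0)$. They preserve
$E$ and $L$, and hence $f_0$.
\prfe

\section{Dynamical stability}

We use the following standard facts \cite{B,P}, see also \cite{R2}.
Nonnegative, spherically symmetric data $f(0)\in C^1_c(\R^6)$ launch a
unique global classical solution. It remains spherically symmetric, its
support is bounded on bounded time intervals, and it conserves
$\ekin+\epot$. It is constant along the characteristic flow, which
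preserves volume and $L$. Consequently, if $f(0)\in\cF_M$, then
$f(t)\in\cF_M$ and $\cD(f(t))=\cD(f(0))$ for all $t\ge0$.

Let $\cM_M$ be the set of minimizers of $\cD$ in $\cF_M$, and put
\[
{\rm dist}(f)=\inf_{f_0\in\cM_M}
\Bigl[d(f,f_0)+\frac1{8\pi}\|\nabla U_f-\nabla U_{f_0}\|_2^2\Bigr].
\]
When the minimizer is unique, the infimum can be omitted, and the next
result is the stability of that steady state.

\begin{theorem}\label{stable}
Let $\cD_M<0$, which holds for small $\gamma$. For every $\epsilon>0$
there is $\delta>0$ such that each solution with
$f(0)\in C^1_c(\R^6)\cap\cF_M$ and ${\rm dist}(f(0))<\delta$ satisfies
${\rm dist}(f(t))<\epsilon$ for all $t\ge0$.
\end{theorem}

\prf
For any minimizer $f_0$, the identity (\ref{key}) for the constant
sequence reads
\[
\cD(f)-\cD_M=d(f,f_0)-\frac1{8\pi}\|\nabla U_f-\nabla U_{f_0}\|_2^2 .
\]
Hence $\cD(f)-\cD_M\le{\rm dist}(f)$ on $\cF_M$. If the theorem failed,
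there would be $\epsilon>0$, solutions $f_j$ and times $t_j$ with
${\rm dist}(f_j(0))\to0$ and ${\rm dist}(f_j(t_j))\ge\epsilon$. Then
$\cD(f_j(t_j))=\cD(f_j(0))\to\cD_M$. By Theorem~\ref{exist},
${\rm dist}(f_j(t_j))\to0$ along a subsequence, a contradiction.
\prfe

\noindent{\bf Final Remarks:}
\begin{itemize}
\item[(a)]
If $\cD_M=0$ and a unique minimizer $f_0$ exists, the conclusion of
Theorem~\ref{stable} remains true. Indeed,
$\|\nabla U_{f_j(t)}-\nabla U_0\|_2$ is continuous in $t$ and small at
$t=0$. If it exceeds $\frac12\|\nabla U_0\|_2$ at $t_j$, replace $t_j$
by an earlier time at which it takes this value. Then both
${\rm dist}(f_j(t_j))$ and $\|\nabla U_{f_j(t_j)}\|_2$ stay away from
zero, and Theorem~\ref{exist} applies as before.

\item[(b)]
Under (Q3), the proof in \cite{GR} produces the explicit radius
$M^2/(C_\alpha|\cD_M|)$. Here $\alpha=(2l+2)/(l+3/2-k_3)$, and
$C_\alpha>0$ satisfies
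\[
1-y^{1+\alpha}-(1-y)^{1+\alpha}\ge C_\alpha\,y(1-y),\qquad 0\le y\le1 .
\]
This radius may be smaller than $R_M$, so we show how to recover it.
Letting $y\to0$ gives $C_\alpha\le1+\alpha$. Taking $y=1/2$ gives
$C_\alpha\le4(1-2^{-\alpha})$, which is less than $1+\alpha$ if
$\alpha<1$. For $\lambda=1/t\ge1$ and $f=tf_0$, use the scaling of
\cite{GR},
\[
(L^{-l}\bar f)(x,v)=\lambda^{k_3\alpha}\,
(L^{-l}f)(\lambda^{\alpha-1}x,\lambda^{-\alpha/2}v).
\]
It multiplies the mass by $\lambda$, both energies by
$\lambda^{1+\alpha}$, the functional $\cC$ by at most
$\lambda^{1+\alpha}$, and $\iint\gamma Lf$ by $\lambda^{3-\alpha}$.
With $G=\iint\gamma Lf_0$, the inequality $\cD(\bar f)\ge\cD_M$ yields
$\cD(tf_0)\ge t^{1+\alpha}\cD_M+(t-t^{2\alpha-1})G$. Differentiating at
$t=1$ as in Theorem~\ref{steady}, we get
\[
E_0M\le(1+\alpha)\cD_M+2(1-\alpha)G .
\]
If $\alpha\ge1$ or $\gamma=0$, the support radius $M/|E_0|$ is thus at
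most $M^2/(C_\alpha|\cD_M|)$. If $\alpha<1$, the same holds for small
$\gamma$: by the proof of Lemma~\ref{sign}, $|\cD_M|$ stays away from
zero as $\gamma\to0$, and $L\le2r^2|U_0|\le2MR_M$ on $\supp f_0$, so
that $G=O(\gamma)$.

\item[(c)]
In the proof of Lemma 4(b) in the arXiv version of \cite{GR}, the term
containing $\gamma$ is handled by the inequality
$t^{3-\alpha}\ge t^{1+\alpha}$ for $0<t\le1$. This requires
$\alpha\ge1$, that is, $k_3+l\ge-1/2$. Lemma~\ref{stretch} has no such
restriction, so Theorems 1--3 hold in the whole parameter range stated
in \cite{GR}.
\end{itemize}

\end{document}
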